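# A short proof of maximal Fourier restriction on the moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page deduction of Jesurum's $r$-maximal restriction theorem for the moment curve from the ordinary restriction theorem. It consists of one application of the Hausdorff–Young inequality and one dyadic decomposition. It gives every exponent $r<p'$, allows axis-parallel boxes in place of balls, and works for every $L^p\to L^q$ restriction estimate with $1<p<2$ and $p<q<\infty$. An appendix proves the ordinary restriction theorem, so the paper relies only on textbook results.

## 1. Introduction

Write $e(u)=e^{2\pi iu}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Let $p'$ be the exponent conjugate to $p$. Put
$$
\gamma(t)=\Big(t,\frac{t^2}{2},\dots,\frac{t^d}{d}\Big),\qquad D=\frac{d(d+1)}2 .
$$
As usual, the curve $\Gamma=\gamma(\mathbb R)$ carries the affine arclength measure $dt$. For $1\le r<\infty$ define
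$$
M_rF(\xi)=\sup_{B}\Big(\frac1{|B|}\int_B|F(\xi+\eta)|^r\,d\eta\Big)^{1/r},
$$
where $B$ ranges over balls centred at $0$. Define the strong maximal function $\mathcal M_rF$ in the same way, with axis-parallel boxes centred at $0$ in place of balls. Then $M_rF\le C_d\,\mathcal M_rF$. For $F\in L^r_{\rm loc}$, both functions are defined at every point and are lower semicontinuous.

### Known results

Drury [4] proved that
$$
\|\hat f\|_{L^q(\Gamma)}\le C\|f\|_{L^p(\mathbb R^d)},\qquad 1\le p<\frac{d^2+d+2}{d^2+d},\quad q=\frac{p'}D. \tag{1}
$$
The upper bound on $p$ is equivalent to $p'>D+1$, and also to $q>p$.

Müller, Ricci and Wright [9] introduced maximal restriction estimates. Ramos [11, 12] bounded $M_r\hat f$ on the circle for $r\le2$, in the full range of $p$. Fraccaroli [6] treated arbitrary convex plane curves with $r=1$. For the moment curve, the best known result is the following.

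**Theorem (Jesurum [7]).** *Let $d\ge3$, and let $p,q$ be as in (1). Then $\|M_r\hat f\|_{L^q(\Gamma)}\le C\|f\|_p$ for all $f\in L^p(\mathbb R^d)$, provided that*
$$
\begin{cases}
r\le p'/d, & \text{if } p\le \frac{d^2+2d}{d^2+2d-2},\\[1mm]
r<p'-\frac{d^2+d-2}{2}, & \text{otherwise.}
\end{cases}
$$

The condition $r\le p'$ is necessary [7, 12].

To my knowledge, the proof in [7] is the only one in the literature. It linearizes all the iterates $M_r\circ\dots\circ M_r$ and bounds convolutions of the resulting kernels by an induction. It then carries these operators through Drury's induction on exponents, using the Hardy–Littlewood maximal theorem, weighted mixed-norm interpolation and a Lorentz-space Vandermonde inequality.

Kovač [8], and later Bulj and Kovač [2], deduced maximal estimates from ordinary restriction estimates with $p<q$. Their absolute values are outside the averages. Moving them inside by writing $|\hat f|^2$ as a Fourier transform loses exponents: on $\Gamma$ it gives only $r\le2$ and $p<\frac{d^2+d+2}{d^2+d+1}$.

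### What is new

**Theorem 1.** *Let $d\ge3$, $1<p<\frac{d^2+d+2}{d^2+d}$, $q=p'/D$ and $1\le r<p'$. Then*
$$
\|\mathcal M_r\hat f\|_{L^q(\Gamma)}\le C_{d,p,r}\|f\|_p\qquad\text{for all } f\in L^p(\mathbb R^d).
$$
*In particular, the same estimate holds for $M_r$.*

This contains Jesurum's theorem in full. For $p>1$, each of his two conditions implies $r<p'$. For $p=1$ we have $q=\infty$, and his estimate follows from $|\hat f|\le\|f\|_1$.

Theorem 1 is the following general statement applied to (1).

**Theorem 2.** *Let $\mu$ be a $\sigma$-finite Borel measure on $\mathbb R^d$, let $1<p<2$, and let $p<q<\infty$. Suppose that*
$$
\|\hat f\|_{L^q(\mu)}\le A\|f\|_p\qquad\text{for all } f\in L^1\cap L^p. \tag{2}
$$
*Then for every $1\le r<p'$,*
$$
\|\mathcal M_r\hat f\|_{L^q(\mu)}\le C_{d,p,q,r}\,A\,\|f\|_p\qquad\text{for all } f\in L^p.
$$

The proof, in Section 2, uses no linearization, induction on exponents, interpolation or maximal theorem. The curve enters only through the non-maximal estimate (1), which is proved in the appendix. Section 3 discusses sharpness and consequences, and is not needed for Theorem 1.

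**Sources of the ideas.** Bisecting the $L^p$ mass of $f$ is the method of Christ and Kiselev [3]. Its use with $\ell^s$ sums appears in Oberlin, Seeger, Tao, Thiele and Wright [10]. Kovač [8] brought it into maximal restriction theory, and [2] has a multi-parameter version. Step 1 below is the classical way to estimate a Fourier transform by the increments of a primitive, as in Wiener [14]. The new point is to combine these devices into the pointwise inequality (5).

## 2. Proof of Theorem 2

By Hölder's inequality, $\mathcal M_r$ increases with $r$. We may therefore take $r$ so close to $p'$ that $s=r'$ satisfies
$$
p<s\le\min(2,q).
$$
Assume first that $f\in L^1\cap L^p$ and $\|f\|_p=1$. For a set $K$, write $f_K=f\mathbf 1_K$.

**Step 1: Hausdorff–Young.** Fix $\xi\in\mathbb R^d$ and a box $R$ centred at $0$. Write
$$
R=\prod_{j=1}^d\Big[-\frac1{2h_j},\frac1{2h_j}\Big],\qquad H=\prod_{j=1}^d\Big[-\frac{h_j}2,\frac{h_j}2\Big],
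$$
so that $|R|\,|H|=1$. The function
$$
V(x)=\widehat{f_{x+H}}(\xi)=\int_{x+H}f(y)e(-y\cdot\xi)\,dy
$$
is the convolution of $f(y)e(-y\cdot\xi)$ with $\mathbf 1_H$. Hence
$$
\hat V(\eta)=\hat f(\xi+\eta)\prod_{j=1}^d\frac{\sin(\pi h_j\eta_j)}{\pi\eta_j}.
$$
On $R$ the product is at least $(2/\pi)^d|H|$. Since $\|\hat V\|_r\le\|V\|_s$, we obtain
$$
\Big(\frac1{|R|}\int_R|\hat f(\xi+\eta)|^r\,d\eta\Big)^{1/r}\le\Big(\frac\pi2\Big)^d|H|^{-1/s}\,\|V\|_s. \tag{3}
$$

**Step 2: dyadic cells adapted to $f$.** Let $\nu_j$ be the $j$-th marginal of the probability measure $|f|^p\,dx$. It has no atoms. We can thus cut $\mathbb R$ into two intervals of equal $\nu_j$-measure, cut each of these in the same way, and so on. Generation $m\ge0$ is a partition $\mathcal D_{j,m}$ of $\mathbb R$ into intervals of $\nu_j$-measure $2^{-m}$.

Up to a $\nu_j$-null set, any interval $J$ is the disjoint union of the maximal such intervals that it contains, and at most two of these belong to each generation. To see this, note that at most two members of $\mathcal D_{j,m}$ meet $J$ without lying in $J$. So the uncovered part of $J$ has measure at most $2^{1-m}$ for every $m$. Also, a maximal interval of generation $m+1$ is a child of one of those two members, and each of them has at most one child inside $J$.

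For $n\in\mathbb N_0^d$, put $|n|=\max_jn_j$. Let $\mathcal Q_n$ be the partition of $\mathbb R^d$ into the cells $I_1\times\dots\times I_d$ with $I_j\in\mathcal D_{j,n_j}$. Taking products, any box $K$ is a disjoint union of cells, at most $2^d$ from each $\mathcal Q_n$, together with a set on which $f=0$ almost everywhere. Since $f\in L^1$, it follows that
$$
|\widehat{f_K}(\xi)|\le2^d\sum_{n\in\mathbb N_0^d}\Big(\sum_{Q\in\mathcal Q_n,\ Q\subset K}|\widehat{f_Q}(\xi)|^s\Big)^{1/s}. \tag{4}
$$

**Step 3: a pointwise bound.** Apply (4) with $K=x+H$, and use the triangle inequality in $L^s(dx)$. For a fixed cell $Q$, the set $\{x:Q\subset x+H\}$ lies in $y-H$ for any $y\in Q$, so it has measure at most $|H|$. Therefore
$$
\|V\|_s\le2^d|H|^{1/s}\sum_n\Big(\sum_{Q\in\mathcal Q_n}|\widehat{f_Q}(\xi)|^s\Big)^{1/s}.
$$
Insert this in (3). The powers of $|H|$ cancel, and the cells depend on neither $R$ nor $\xi$. Hence, for every $\xi$,
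$$
\boxed{\ \mathcal M_r\hat f(\xi)\le\pi^d\sum_{n\in\mathbb N_0^d}\Big(\sum_{Q\in\mathcal Q_n}|\widehat{f_Q}(\xi)|^s\Big)^{1/s}.\ } \tag{5}
$$

**Step 4: summation.** Each $Q\in\mathcal Q_n$ satisfies $\|f_Q\|_p^p\le\min_j\nu_j(I_j)=2^{-|n|}$, and $\sum_{Q\in\mathcal Q_n}\|f_Q\|_p^p=1$. Since $s>p$, this gives
$$
\sum_{Q\in\mathcal Q_n}\|f_Q\|_p^s\le2^{-|n|(s/p-1)}.
$$
Take the $L^q(\mu)$ norm of (5). By Minkowski's inequality, which applies because $s\le q$, and by (2),
$$
\|\mathcal M_r\hat f\|_{L^q(\mu)}
\le\pi^dA\sum_n\Big(\sum_{Q\in\mathcal Q_n}\|f_Q\|_p^s\Big)^{1/s}
\le\pi^dA\sum_{n\in\mathbb N_0^d}2^{-|n|(1/p-1/s)}.
$$
The series converges. This proves the theorem for $f\in L^1\cap L^p$.

For general $f\in L^p$, let $f_k=f\mathbf 1_{\{|x|<k\}}$. By Hausdorff–Young, $\hat f_k\to\hat f$ in $L^{p'}$, and hence in $L^r$ of every bounded box. Thus $\mathcal M_r\hat f\le\liminf_k\mathcal M_r\hat f_k$ at every point, and Fatou's lemma completes the proof. ∎

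**Proof of Theorem 1.** The exponents satisfy $1<p<2$ and $p<q<\infty$. By (1), Theorem 2 applies to the image of $dt$ under $\gamma$. ∎

## 3. Sharpness and consequences

**Sharpness.** For $\mathcal M_r$, the range $r<p'$ in Theorem 1 is exact. Take a Schwartz function $f$ with $\hat f\ge1$ on $[-1,1]^d$. For $t\ge1$, the box centred at $\gamma(t)$ with side lengths $4t,4t^2,\dots,4t^d$ contains this cube. Hence
$$
\big(\mathcal M_r\hat f(\gamma(t))\big)^q\ge c\,t^{-Dq/r}=c\,t^{-p'/r},
$$
which is not integrable if $r\ge p'$. For balls, only the endpoint $r=p'$ remains, and we do not settle it.

**Lebesgue points.** Under the hypotheses of Theorem 2, let $\mathcal R:L^p\to L^q(\mu)$ be the bounded extension of $f\mapsto\hat f$.

**Corollary 3.** *Let $f\in L^p$ and $1\le r<p'$. For $\mu$-almost every $\xi$,*
$$
\frac1{|R|}\int_R|\hat f(\xi+\eta)-\mathcal Rf(\xi)|^r\,d\eta\longrightarrow0
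$$
*as the diameter of the centred axis-parallel box $R$ tends to $0$.*

*Proof.* With $f_k$ as above, $\hat f_k$ is continuous. So the upper limit of the $r$-th root of the average is at most $\mathcal M_r(\hat f-\hat f_k)(\xi)+|\mathcal Rf(\xi)-\hat f_k(\xi)|$. This tends to $0$ in $L^q(\mu)$, and hence almost everywhere along a subsequence. ∎

Balls and axis-parallel ellipsoids lie in boxes of comparable volume. Corollary 3 therefore answers Problems 2 and 3 of Bulj and Kovač [2] affirmatively. Their formulation also allows $2\le p<q$, but that case is trivial. Testing (2) on bump functions gives $\mu(B)\le C|B|^{q/p'}$ for all balls $B$, and $q/p'>1$ then forces $\mu=0$.

**The circle.** Zygmund [15] proved (2) for the unit circle when $p<4/3$ and $q=p'/3$. Here $q>p$ and $p'>4$. Theorem 2 thus bounds $M_r\hat f$ throughout this range for every $r\le4$, which answers Question 1 of Ramos [12].

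**A conflicting statement.** Section 4.3 of the arXiv version of [12] asserts obstructions for $\mathcal M_r$ on spheres in dimensions $d\ge3$. These are incompatible with Theorem 2. For $d=3$, the argument there takes the indicator $F_t$ of the tube $\{\xi_1^2+\xi_2^2<t^2,\ |\xi_3|<1\}$. It uses the bound $\mathcal M_rF_t\ge c\,t^{1/r}$ on a portion of the sphere whose measure is bounded below.

That bound does not hold. If $|\xi_1|,|\xi_2|>2t$, then a box centred at $\xi$ that meets the tube has its first two sides at least $|\xi_1|$ and $|\xi_2|$. Hence $(\mathcal M_rF_t(\xi))^r\le\pi t^2/|\xi_1\xi_2|$. The size at a typical point is $t^{2/r}$, which leads only to the condition $r\le p'$. The same correction applies in higher dimensions.

## Appendix. Proof of Drury's estimate (1)

Let $d\ge3$. The argument is Drury's [4], arranged so that mixed norms are not needed. Splitting according to the size of the Vandermonde determinant is standard; compare [1].

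For $t\in\mathbb R^d$ and $h=(h_2,\dots,h_d)\in\mathbb R^{d-1}$, put
$$
v(t)=\prod_{i<j}|t_i-t_j|,\qquad w(h)=v(0,h_2,\dots,h_d)^{2/d}.
$$
The following fact is due to Drury and Marshall [5].

**Lemma A.** *There is $c_d<\infty$ such that $|\{w\le\sigma\}|=c_d\,\sigma$ for all $\sigma>0$.*

*Proof.* Since $w$ is homogeneous of degree $d-1$, it suffices to show that $\{w\le1\}$ has finite measure. Fix one ordering of the points $0,h_2,\dots,h_d$, and call them $t_1<\dots<t_d$. The gaps $u_i=t_{i+1}-t_i$, $1\le i<d$, are linear coordinates for $h$.

Read indices modulo $d$, and set $P_k=\prod_{i=1}^d|t_{i+k}-t_i|$. Then $v^2=P_1\cdots P_{d-1}$ and $P_{d-1}=P_1$. For $y_1<y_2<y_3<y_4$ we have Ptolemy's identity
$$
(y_3-y_1)(y_4-y_2)=(y_2-y_1)(y_4-y_3)+(y_4-y_1)(y_3-y_2).
$$
For $2\le k\le d-2$, the indices $i,\,i+1,\,i+k,\,i+k+1$ are distinct and in cyclic order. The identity therefore gives
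$$
|t_{i+k}-t_i|\,|t_{i+k+1}-t_{i+1}|\ge|t_{i+1}-t_i|\,|t_{i+k+1}-t_{i+k}|.
$$
Multiplying over $i$ yields $P_k\ge P_1$. Thus $v\le1$ implies
$$
P_1=u_1\cdots u_{d-1}(u_1+\dots+u_{d-1})\le1.
$$
Write $u=\rho\theta$, with $\theta$ in the simplex $\{\theta_i>0,\ \sum\theta_i=1\}$. The condition becomes $\rho^d\prod\theta_i\le1$. The volume of this region is a constant times $\int\prod\theta_i^{-(d-1)/d}\,d\theta$, a convergent Dirichlet integral. ∎

Let $Eg(x)=\int e(x\cdot\gamma(t))g(t)\,dt$, and let $\mathcal G$ be the set of measurable $g$ with $|g|\le1$ and $\|g\|_1\le1$. Call $a\in[1,\infty]$ *good* if $\sup_{g\in\mathcal G}\|Eg\|_a<\infty$. Since $|Eg|\le1$, the exponent $\infty$ is good, and so is any exponent larger than a good one.

**Lemma B.** *If $a$ is good, then so is every exponent greater than $a^*$, where*
$$
\frac1{a^*}=\frac{2+(d-2)/a}{d(d+2)}.
$$

*Proof.* Let $g\in\mathcal G$. With $\Sigma(t)=\sum_j\gamma(t_j)$ and $G(t)=\prod_jg(t_j)$, we have
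$$
(Eg(x))^d=\int_{\mathbb R^d}e(x\cdot\Sigma(t))\,G(t)\,dt.
$$
Use the coordinates $t=(\tau,\tau+h_2,\dots,\tau+h_d)$, in which $v(t)=w(h)^{d/2}$. For each $h$, the function $g_h(\tau)=G(t)$ belongs to $\mathcal G$. Given $\sigma>0$, split $(Eg)^d=U+W$, where $U$ is the integral over $\{w(h)\le\sigma\}$.

By the binomial theorem, $\Sigma(t)=L_h\gamma(\tau)+z_h$, where $L_h$ is triangular with all diagonal entries equal to $d$. The $\tau$-integral thus has modulus $|Eg_h(L_h^Tx)|$, and its $L^a$ norm is bounded uniformly in $h$ and $g$. By Minkowski's inequality and Lemma A,
$$
\|U\|_a\le C_0\,\sigma.
$$

On $\{t_1<\dots<t_d\}$, the map $\Sigma$ is injective by Newton's identities, and its Jacobian is $v$. By symmetry, Plancherel's theorem and Lemma A,
$$
\|W\|_2^2=d!\int_{w>\sigma}\frac{|G(t)|^2}{v(t)}\,dt
\le d!\int_{w>\sigma}w(h)^{-d/2}\,dh=C\sigma^{1-d/2}.
$$
The last step uses $d\ge3$.

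Given $\lambda>0$, choose $\sigma=\lambda^{d-a^*/a}/(2C_0)$. By Chebyshev's inequality, the set $\{|U|>\lambda^d/2\}$ has measure at most $\lambda^{-a^*}$; it is empty if $a=\infty$. By the definition of $a^*$, the set $\{|W|>\lambda^d/2\}$ has measure at most
$$
C\lambda^{-2d}\sigma^{1-d/2}=C'\lambda^{-a^*}.
$$
Hence $|\{|Eg|>\lambda\}|\le C\lambda^{-a^*}$. Since $|Eg|\le1$, the lemma follows. ∎

**Proof of (1).** The case $p=1$ is trivial, so let $p>1$. Let $\alpha$ be the supremum of $1/a$ over all good $a$. Lemma B gives $d(d+2)\alpha\ge2+(d-2)\alpha$, that is, $\alpha\ge1/(D+1)$. So every $a>D+1$ is good.

Let $S\subset\mathbb R$ have measure $\delta\in(0,\infty)$. Then $g(t)=\mathbf 1_S(\delta t)$ belongs to $\mathcal G$, and $E\mathbf 1_S(x)=\delta\,Eg(\delta x_1,\dots,\delta^dx_d)$. Therefore
$$
\|E\mathbf 1_S\|_a\le C_a|S|^{1/b},\qquad\frac1b=1-\frac Da,\qquad D+1<a<\infty.
$$
We now use the Marcinkiewicz interpolation theorem in its restricted form [13, Chapter V, §3]. If a linear operator satisfies such bounds on indicator functions at two pairs $(b_0,a_0)$ and $(b_1,a_1)$, with $b_0\ne b_1$ and $a_0\ne a_1$, then it is bounded from $L^b$ to $L^a$ at every intermediate pair with $b\le a$.

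Our points $(1/b,1/a)$ fill an open segment on which $b<a$. So $E:L^b\to L^a$ is bounded at all of them. Taking $a=p'$ gives $b=q'$, and (1) follows by duality for all $f\in L^1\cap L^p$. ∎
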